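# Parry measure and the entropy lost through a small hole: unimodal maps and smooth surface diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much topological entropy a chaotic system loses when its orbits must avoid a small hole. To first order, the loss is the Parry measure of those points of the hole that do not return to it within a logarithmic time. This law is uniform in the hole and has an error of optimal order. For every unimodal map of positive entropy, it proves a conjecture of Buljan and Paar and identifies exactly when their periodic-orbit formula fails. The law also holds for all small balls under every transitive $C^\infty$ surface diffeomorphism of positive entropy, with no assumption of uniform hyperbolicity.

## I. Introduction

Topological entropy is the growth rate of the number of orbits available to a system. When orbits carry messages, it is the capacity of the channel. Protecting a message against noise means giving up the orbits that enter some region $H$, the hole [2]. The remaining orbits form a repeller $R_H$, and we ask how much smaller its entropy is.

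Buljan and Paar [1] studied this question for a unimodal map of entropy $h$. Their hole consists of the points whose itineraries begin with a word $\alpha$ of length $l$. On numerical evidence they conjectured that the entropy difference $\Delta_h(\alpha)$ is close to the Parry measure $\mu(\alpha)$, unless the hole meets a short periodic orbit. For an orbit of period $p$ they deduced

$$\Delta_h(\alpha)/\mu(\alpha)\simeq 1-e^{-ph}. \tag{1}$$

For shifts of finite type, exact formulas and bounds of order $e^{-lh}$ go back to Guibas and Odlyzko [3] and Lind [4]. Perturbations by several words and of sofic shifts are studied in [5]. Keller and Liverani [6] proved the analogue of (1) for piecewise expanding maps, with holes shrinking to a continuity point of the invariant density. Ferguson and Pollicott [7] proved it for Gibbs measures on shifts of finite type and conformal repellers. See also [8] for the doubling map and higher-order terms. Local escape rates have since been found for non-uniformly expanding interval maps and conformal systems [9,10] and for $\phi$-mixing measures [11]. Demers and Todd [10] found anomalous rates on postcritical cycles, for absolutely continuous measures.

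These limit formulas follow a family of holes shrinking to a fixed target, and they rest on expansion, a Gibbs property, a tower or a mixing hypothesis. We prove one estimate for all small holes at once. We then show that it applies to surface diffeomorphisms under no hypothesis beyond smoothness, positive entropy and uniqueness of the Parry measure.

**Setting.** Let $f$ be a homeomorphism of a compact metric space $X$, with entropy $0<h<\infty$ and a unique measure of maximal entropy $\mu$, the Parry measure. For an interval map, $X$ is the two-sided shift of itineraries. For a Borel set $H$ put

$$\Delta_h(H)=h-\sup\{h(\nu):\nu\text{ ergodic},\ \nu(H)=0\},$$

$$q_g(H)=\mu\{x\in H: f^kx\notin H\text{ for }1\le k\le g\},$$

where $\sup\emptyset=0$. For open $H$, the variational principle gives $\Delta_h(H)=h-h_{\rm top}(f|R_H)$. The ratio $q_g(H)/\mu(H)$ is O'Brien's expression for the extremal index [12].

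Let $(\Sigma,\sigma)$ be the two-sided shift of paths on an irreducible countable graph, and fix a vertex $a$. The shift is *strongly positively recurrent* (SPR) if the growth rate of the number of first-return loops at $a$ is strictly below the entropy of $\Sigma$. It then has a unique measure of maximal entropy $\mathbb P$ [13].

An *SPR coding* of $f$ is such a shift with a continuous map $\pi:\Sigma\to X$, satisfying $\pi\sigma=f\pi$, such that:

- **(C1)** $\pi$ preserves the entropy of every invariant probability measure.
- **(C2)** For some $h_0<h$, every ergodic measure of $f$ with entropy above $h_0$ is the image of an ergodic measure on $\Sigma$.

It follows that $\pi_*\mathbb P=\mu$. We use two known sources of such codings.

*Interval maps.* For a piecewise monotone map with $h>0$, the Markov diagram gives a one-block coding that preserves entropy and is a bijection on ergodic measures of positive entropy. Only finitely many components have entropy above $h/2$, and those of entropy $h$ are SPR [14,15]. If $\mu$ is unique, as it is for unimodal maps [14], the component of entropy $h$ is an SPR coding.

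*Surfaces.* Buzzi, Crovisier and Sarig [17, Theorems A and 10.5, and §1.4] proved the following for $C^\infty$ diffeomorphisms of closed surfaces with $h>0$. The ergodic measures of large entropy lie on finitely many homoclinic classes. Each class has a measure maximizing entropy within it. Each is coded by an irreducible SPR shift, through a Hölder map that preserves entropy and lifts the measures of large entropy in the class. If $\mu$ is unique, as it is for transitive maps [16], we obtain an SPR coding. Here Hölder means that a cylinder on $[-m,m]$ has an image of exponentially small diameter, uniformly.

Call $H$ *$(A,\beta)$-regular*, where $A\ge1$, if for every $m$ the cylinders on $[-m,m]$ that meet both $\pi^{-1}H$ and its complement have total measure at most $Ae^{-\beta m}$. Below, $c$ and $C$ denote positive constants independent of the hole.

**Theorem 1.** *Suppose that $f$ has an SPR coding, and let $\beta>0$. There are $K\ge1$ and $c,C>0$ with the following property. If $H$ is $(A,\beta)$-regular, $\varepsilon=\mu(H)>0$, and the positive integer $g$ satisfies $K\log(A/\varepsilon)\le g\le c/\varepsilon$, then*

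$$\left|\frac{\Delta_h(H)}{q_g(H)}-1\right|\le Cg\varepsilon,\qquad q_g(H)\ge\frac{\varepsilon}{Cg}. \tag{2}$$

For an interval map, any union of cylinders of length $l$ is $(e^l,1)$-regular. So (2) covers every set of forbidden words of length $l$ whose total measure is at most a small constant times $1/l$.

For a unimodal map, let $T(x)=s\min(x,1-x)$ be the tent map of slope $s=e^h$. Call $T$ *exceptional* if the orbit of $1/2$ falls on a periodic orbit that does not contain $1/2$ and has negative multiplier. For a word $\alpha$ of length $l$, let $p\le l$ be its least period, and let $\alpha^+$ be its periodic continuation to length $l+p$.

**Theorem 2.** *Let $f$ be any unimodal map with $h>0$, and consider words with $\mu(\alpha)>0$.*

*(a) Uniformly in $\alpha$,*

$$\Delta_h(\alpha)=\mu(\alpha)-\mu(\alpha^+)+O\big(e^{-lh/2}\mu(\alpha)\big),\qquad \mu(\alpha^+)\le Ce^{-ph}\mu(\alpha).$$

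*(b) The maximum of $|\Delta_h(\alpha)/\mu(\alpha)-(1-e^{-ph})|$ over words of length $l$ tends to zero if and only if $T$ is not exceptional.*

Part (a) proves the conjecture of [1] and gives a version of (1) that is always valid.

**Theorem 3.** *Let $f$ be a $C^\infty$ diffeomorphism of a closed connected surface, with $h>0$ and a unique measure of maximal entropy.*

*(a) Uniformly over all sufficiently small balls $B$ with $\varepsilon=\mu(B)>0$,*

$$\Delta_h(B)=q_g(B)\big(1+O(\varepsilon\log(1/\varepsilon))\big),\qquad g=\lceil K\log(C/\varepsilon)\rceil .$$

*(b) There is $c>0$ such that, for $\mu$-almost every $x$,*

$$\Delta_h(B(x,r))=\mu(B(x,r))\,(1+O(r^c))\quad\text{as } r\to0 .$$

*(c) Let $z$ be a saddle of period $p$ homoclinically related to $\mu$, and let $\delta_0>0$ be small. Put $H_l=\{y:\operatorname{dist}(f^ky,f^kz)<\delta_0,\ 0\le k<l\}$. Then $\Delta_h(H_l)=e^{-lh+o(l)}$, and (1) holds in geometric mean: for large $l_0$,*

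$$\lim_{N\to\infty}\ \prod_{l=l_0}^{N}\left(1-\frac{\Delta_h(H_l)}{\mu(H_l)}\right)^{1/N}=e^{-ph}.$$

## II. Theoretical analysis of the entropy difference and the Parry measure

### Two tent maps

For $s=2$, every sequence is admissible. Take $\alpha=LR^{l-1}$, so that $\varepsilon=2^{-l}$. This word does not overlap itself, and the words avoiding it have generating function $(1-2z+z^l)^{-1}$ [3]. Hence $\Delta_h=\log(1+w)$, where $w$ is the small root of $w=\varepsilon(1+w)^l$. Expanding,

$$\Delta_h(\alpha)=\varepsilon+(l-\tfrac12)\varepsilon^2+O(l^2\varepsilon^3).$$

Since $q_g\le\varepsilon$ and we may take $g$ proportional to $l$, the error in (2) has optimal order.

The condition that $g\varepsilon$ be small is also needed. Mykkeltveit [18] constructed about $2^l/l$ words of length $l$ that no infinite sequence avoids. For that hole $g\varepsilon$ stays bounded and $\varepsilon\to0$, yet all the entropy is lost.

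For $s=\sqrt2$, the critical orbit falls on the orientation-reversing fixed point. A typical itinerary has $R$ at every other position, with a uniformly random phase, and independent fair letters elsewhere. Thus $\mu(R^{2k})=2^{-k}$ and $\mu(R^{2k+1})=\frac34\,2^{-k}$. By Theorem 2(a), $\Delta_h(R^l)/\mu(R^l)$ tends to $1/4$ along even $l$ and to $1/3$ along odd $l$. Formula (1) predicts $1-2^{-1/2}$.

### Proof of Theorem 1

Under $\mathbb P$, the coordinates $\xi_n$ form a stationary Markov chain [13]. For a positive function $v$ on the vertices and every path $u_0\ldots u_n$,

$$\mathbb P(\xi_1=u_1,\ldots,\xi_n=u_n\mid \xi_0=u_0)=e^{-nh}v(u_n)/v(u_0). \tag{3}$$

In particular, a closed path of length $n$ has conditional probability $e^{-nh}$. So SPR says that the return time to $a$ has an exponential moment, and

$$\mathbb P(\xi_j\ne a\text{ for }0\le j\le m)\le C_0e^{-\kappa m}. \tag{4}$$

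The constants $C_0,\kappa$ are fixed in Appendix A.

Let $D\subset\Sigma$ be determined by $m$ consecutive coordinates. After a shift, we may take these to be $1-m,\ldots,0$. Say that a *hit* occurs at time $n$ if $\sigma^n\xi\in D$. Let $S_n$ be the probability of no hit in $[1,n]$, and put $\lambda(D)=-\limsup n^{-1}\log S_n$. The next two lemmas are proved in Appendix A.

**Lemma 1.** *There is $c_0>0$ such that, if $\varepsilon=\mathbb P(D)>0$, $g\ge2m$, $g\varepsilon\le c_0$ and $C_0e^{-\kappa g/2}\le\varepsilon^2$, then*

$$q_g(D)\ge\varepsilon/(6g),\qquad \lambda(D)=q_g(D)(1+O(g\varepsilon)).$$

**Lemma 2.** *Every ergodic measure $\nu$ on $\Sigma$ with $\nu(D)=0$ satisfies $h(\nu)\le h-\lambda(D)$. Suppose also that $\lambda(D)<\infty$ and that $D$ contains every sequence avoiding $a$ on its $m$ coordinates. Then some such $\nu$ attains equality.*

Now let $H$ be as in Theorem 1, and put $m=\lfloor g/5\rfloor$. Let $D^-$ be the union of the cylinders on $[-m,m]$ contained in $\pi^{-1}H$. Let $D^+$ be the union of those that meet $\pi^{-1}H$ or contain no letter $a$. Then $D^-\subset\pi^{-1}H\subset D^+$.

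Take $K$ large and $c$ small. Regularity and (4) give

$$\mathbb P(D^+\setminus D^-)\le Ae^{-\beta m}+C_0e^{-\kappa m}\le\varepsilon^4 .$$

Hence $\mathbb P(D^\pm)\in[\varepsilon/2,2\varepsilon]$, Lemma 1 applies to both sets, and

$$|q_g(D^\pm)-q_g(H)|\le(g+1)\varepsilon^4\le\varepsilon^3 .$$

It follows that $q_g(H)\ge\varepsilon/(24g)$ and $\lambda(D^\pm)=q_g(H)(1+O(g\varepsilon))$.

By Lemma 2, some ergodic measure avoids $D^+$ and has entropy $h-\lambda(D^+)$. Its image avoids $H$ and has the same entropy, by (C1). Conversely, an ergodic measure that avoids $H$ either has entropy at most $h_0$ or lifts to one that avoids $D^-$. Therefore

$$\min\{h-h_0,\lambda(D^-)\}\le\Delta_h(H)\le\lambda(D^+).$$

For small $c$ the minimum equals $\lambda(D^-)$, which proves (2). ∎

### Proof of Theorem 2

The Milnor–Thurston semiconjugacy [19] carries $f$ to $T$ and preserves itineraries away from a countable set of points of the tent interval. The absolutely continuous invariant measure of $T$ has entropy $\log s=h$. By uniqueness of $\mu$, we get $\mu(\alpha)=\int_{I_\alpha}\rho$, where $I_\alpha$ is the closed tent cylinder and $\rho$ is the invariant density.

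We use three classical facts [20]. First,

$$\rho=\mathrm{const}\cdot\sum_{n\ge0}e_ns^{-n}\mathbf 1_{[0,T^{n+1}(1/2)]}, \tag{5}$$

where $e_n=\pm1$ is the sign of $(T^n)'$ at $T(1/2)$, with the convention $T'(1/2)=s$. Second, $\rho$ is bounded away from zero on its support $S$, which is a finite union of intervals. Third, the transfer operator satisfies the Lasota–Yorke bound

$$\|\mathcal L^k\phi\|_\infty\le C\big(s^{-k/2}\operatorname{Var}\phi+\|\phi\|_1\big).$$

*Part (a).* We may assume that $l$ is large. Put $\varepsilon=\mu(\alpha)\le Cs^{-l}$ and $g=\lceil K\log(e^l/\varepsilon)\rceil$. Then $g\varepsilon\le C\varepsilon\log(1/\varepsilon)\le Cls^{-l}$, so Theorem 1 gives

$$\Delta_h(\alpha)=q_g(H_\alpha)+O(ls^{-l}\varepsilon).$$

Let $r_k$ be the measure of the points of $H_\alpha$ that are in $H_\alpha$ at time $k$. We have $|I_\alpha\cap S|\le C\varepsilon$. For $k\le l$, the map $T^k$ is affine on $I_\alpha$, so $r_k\le Cs^{-k}\varepsilon$. For $k>l$,

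$$r_k=\int_{I_\alpha\cap S}\mathcal L^k(\rho\mathbf 1_{I_\alpha})\le C(s^{-k/2}+\varepsilon)\varepsilon .$$

No return occurs before time $p$, and $r_p=\mu(\alpha^+)$. This gives the second assertion of (a).

Suppose that a return occurs at a time $k$ with $p<k\le l-p$. Then $\alpha$ has periods $p$ and $k$, so $p$ divides $k$ by the Fine–Wilf theorem [21]. The two copies of $\alpha$ overlap in at least $p$ letters, so their union has period $p$. Hence there was already a return at time $p$.

Thus every first return other than $p$ occurs after $\max(p,l-p)\ge l/2$, and

$$0\le\mu(\alpha)-\mu(\alpha^+)-q_g(H_\alpha)\le\sum_{l/2<k\le g}r_k\le C(s^{-l/2}+g\varepsilon)\varepsilon .$$

This proves (a).

*Part (b).* By (a), we must compare $\mu(\alpha^+)/\mu(\alpha)$ with $s^{-p}$. Both are uniformly small when $p$ is large. It therefore suffices to treat the prefixes of one sequence of least period $p$, all of which have positive measure.

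Their cylinders $I_l=[z-u_l,z+v_l]$ shrink to a point $z$ with $T^pz=z$, and $I_{l+p}=I_p\cap T^{-p}I_l$. If $z$ is an endpoint of $I_p$, then $T^p|I_p$ preserves orientation, since $I_{2p}$ is nondegenerate. Whether $z$ is an endpoint or an interior point, it follows that $T^p$ maps $I_{l+p}$ onto $I_l$ for large $l$.

On each side of $z$, the density either vanishes near $z$ or has a positive limit. Writing $\rho_\pm$ for its one-sided limits, we obtain

$$\int_{I_l}\rho=(1+o(1))(\rho_-u_l+\rho_+v_l).$$

If $T^p|I_p$ preserves orientation, then $(u_{l+p},v_{l+p})=s^{-p}(u_l,v_l)$, and the ratio tends to $s^{-p}$.

If it reverses orientation, then $z$ is interior to $I_p$, so its orbit avoids $1/2$. Now $(u_{l+p},v_{l+p})=s^{-p}(v_l,u_l)$, and

$$\frac{\mu(\alpha^+)}{\mu(\alpha)}=s^{-p}\,\frac{\rho_-v_l+\rho_+u_l}{\rho_-u_l+\rho_+v_l}+o(1). \tag{6}$$

When $z$ is off the critical orbit, (5) gives $\rho_-=\rho_+$, and the limit is again $s^{-p}$. This proves convergence for non-exceptional $T$.

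Suppose finally that $T$ is exceptional, and take $z$ on the cycle in question. By (5), the jump of $\rho$ at $z$ is a nonzero multiple of $\sum_{k\ge0}(-s^{-p})^k$. So $\rho_-\ne\rho_+$, and all prefixes of the itinerary of $z$ have positive measure.

The sequence $u_l/v_l$ is eventually periodic with period $2p$. It is not eventually equal to $1$, because the cylinders shrink and at most one endpoint moves at each step. Along some arithmetic progression, (6) therefore has a limit different from $s^{-p}$. ∎

### Proof of Theorem 3

Write $\operatorname{dist}_n(x,y)=\max_{0\le k<n}\operatorname{dist}(f^kx,f^ky)$, and let $\Lambda\ge2$ be a Lipschitz constant for $f^{\pm1}$. The next two lemmas are proved in Appendix B.

**Lemma 3.** *For $0\le h'<h$ there are $\delta,c,C>0$ with the following property. If $A\ge1$, a Borel set covered by $Ae^{nh'}$ sets of $\operatorname{dist}_n$-diameter at most $\delta$ has measure at most $CAe^{-cn}$.*

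**Lemma 4.** *There are an integer $b$ and $c,C>0$ with the following property. If the derivatives of orders $1,\ldots,b$ of a smooth curve $\gamma:[0,1]\to X$ are bounded by $1$ in a fixed atlas, then its $t$-neighbourhood has measure at most $Ct^c$.*

*Part (a).* Let the boundary of $H$ lie on $N$ such curves. If a cylinder on $[-m,m]$ meets both $\pi^{-1}H$ and its complement, its image lies exponentially close to $\partial H$, since $\pi$ is Hölder. By Lemma 4, $H$ is $(CN,\beta)$-regular for a fixed $\beta>0$.

Small geodesic circles consist of a bounded number of such curves. Lemma 4, applied to a constant curve, also gives $\mu(B(x,r))\le Cr^c$. Theorem 1 now proves (a).

*Part (b).* For almost every $x$ we have $\mu(B(x,r))\ge r^3$ for small $r$, by a covering argument and the Borel–Cantelli lemma. Thus, for $2^{-j-1}<r\le2^{-j}$ and large $j$, the time $g$ in (a) is at most $K_1j$. Define

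$$Y_j=\{y:\operatorname{dist}(f^ky,y)\le2^{1-j}\text{ for some }1\le k\le K_1j\}.$$

A point of $B(x,r)$ that returns within time $g$ belongs to $Y_j$. We claim that $\mu(Y_j)\le Ce^{-c_1j}$ for some $c_1>0$.

Put $n=\lfloor j\log2/(2\log\Lambda)\rfloor$, so that $K_1j\le K_2n$ for large $j$. If $\operatorname{dist}(f^ky,y)\le2^{1-j}$, then $\operatorname{dist}(f^{i+k}y,f^iy)\le2^{1-j/2}$ for $0\le i<n$. Consequently

$$\operatorname{dist}(f^iy,f^{\,i\bmod k}y)\le n2^{1-j/2}\qquad(0\le i<k+n).$$

Choose $\eta>0$ with $h'=(h+\eta)K_2/(K_2+1)<h$, and take $\delta$ from Lemma 3. The surface is covered by $Ce^{k(h+\eta)}\le Ce^{(k+n)h'}$ sets of $\operatorname{dist}_k$-diameter at most $\delta/2$. For large $j$, the points just considered within one such set have $\operatorname{dist}_{k+n}$-diameter at most $\delta$. Lemma 3 bounds their total measure by $Ce^{-c(k+n)}$. Summing over $k$ proves the claim.

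By the Besicovitch maximal inequality, the centres $x$ for which

$$\mu(B(x,r)\cap Y_j)>e^{-c_1j/2}\mu(B(x,r))\quad\text{for some }r\le2^{-j}$$

have measure at most $Ce^{-c_1j/2}$. By Borel–Cantelli, $q_g(B(x,r))=\mu(B(x,r))(1+O(r^c))$ for almost every $x$. Part (a) completes the proof of (b).

*Part (c).* Let $\mathcal O$ be the orbit of $z$. Choose $\delta_0$ so that the closed $\delta_0$-balls around its points are disjoint and contain no other complete orbit.

We first bound $\mu(H_l)$ from below. By [16, Theorem 3.1], there is an irreducible Hölder coding, finite-to-one on recurrent sequences and entropy-preserving, to which both $\mu$ and $\mathcal O$ lift. The lift of $\mu$ maximizes entropy, so it has the form (3). The lift of $z$ is periodic. For a fixed $M$, its cylinder on $[-M,l+M]$ projects into $H_l$. Hence

$$\mu(H_l)\ge ce^{-lh}. \tag{7}$$

We return to the SPR coding. The set $H_l$ is an intersection of $l$ preimages of balls, so it is $(Cle^{\beta l},\beta)$-regular. By (7), the least $g$ allowed in Theorem 1 is $O(l)$. For this $g$ we claim that

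$$\mu(H_l)\le e^{-lh+o(l)},\qquad \mu(H_l\cap f^{-k}H_l)\le e^{-2lh+o(l)}\quad(l\le k\le g), \tag{8}$$

uniformly in $k$.

Fix $\eta>0$. There is a neighbourhood $U$ of $\mathcal O$ such that every invariant measure satisfies

$$h(\nu)\le h\,(1-\nu(U))+\eta. \tag{9}$$

Otherwise, take counterexamples $\nu_i\to\nu$ for neighbourhoods $U_i$ shrinking to $\mathcal O$, with $\nu_i(U_i)\to t$. Then $\nu(\mathcal O)\ge t$, so $h(\nu)\le(1-t)h$. This contradicts the upper semicontinuity of entropy for $C^\infty$ maps [22].

Let $Y$ be one of the sets in (8). Its orbits make $w=1$ or $w=2$ disjoint passages of length $l$ near $\mathcal O$ during an interval $[0,n]$, with $n=O(l)$. Let $-i\le0$ and $j\ge n$ be the nearest visits of the chain to $a$ on either side of this interval. By (4), for a large constant $K_3$ the event $i+j>K_3l$ has probability at most $e^{-2lh}$.

Fix $i,j$ with $t=i+j\le K_3l$. Let $\mathcal W$ be the set of closed paths that occur in positions $[-i,j]$ on the corresponding part of $\pi^{-1}Y$. By (3), that part has measure at most $|\mathcal W|e^{-th}$.

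Concatenate independent, uniformly chosen members of $\mathcal W$, and average over shifts. This gives an invariant measure of entropy $t^{-1}\log|\mathcal W|$. Each passage lies in a prescribed neighbourhood of $\mathcal O$ except for boundedly many steps at its ends, and $\pi$ is uniformly continuous. So the image of this measure gives $U$ mass at least $(wl-C_U)/t$. By (C1) and (9),

$$|\mathcal W|e^{-th}\le e^{-(wl-C_U)h+\eta K_3l}.$$

There are $O(l^2)$ pairs $(i,j)$, and $\eta$ is arbitrary. This proves (8).

Now suppose $y\in H_l\cap f^{-k}H_l$ with $0<k<l$. Since the balls are disjoint, $p$ divides $k$ and $y\in H_{l+k}$. So every first return before time $l$ occurs at time $p$, and the points returning then form $H_{l+p}$. Theorem 1 and (8) give

$$\Delta_h(H_l)=\mu(H_l)-\mu(H_{l+p})+O(e^{-2lh+o(l)}).$$

Together, (2), (7) and (8) give $\Delta_h(H_l)=e^{-lh+o(l)}$ and $\mu(H_{l+p})/\mu(H_l)=e^{-o(l)}$. Therefore

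$$1-\frac{\Delta_h(H_l)}{\mu(H_l)}=\frac{\mu(H_{l+p})}{\mu(H_l)}\big(1+O(e^{-lh/2})\big).$$

The product over $l_0\le l\le N$ telescopes to $e^{-Nph+o(N)}$. ∎

## III. Conclusion

The entropy lost through a small hole is the Parry measure of the points that leave it without returning soon. With the shortest admissible return window, the relative error for a word or a ball is $O(\varepsilon\log(1/\varepsilon))$, and this order cannot be improved in general.

For unimodal maps this settles the conjecture and the formula of Buljan and Paar, including the cases where the formula fails. For smooth surface diffeomorphisms it gives the first-order loss for every small ball. At saddles we have proved (1) only in geometric mean. If the ratio $\Delta_h(H_l)/\mu(H_l)$ converges, its limit must be $1-e^{-ph}$, but we have not shown that it converges.

## Appendix A

Let $d$ be the period of the chain, and let $\tau\ge0$ be the hitting time of $a$. For small $\kappa_0>0$, the function $V(u)=\mathbb E_u e^{\kappa_0\tau}\ge1$ is finite, integrable, and satisfies the geometric drift condition. Apply the geometric ergodic theorem [23, Chapter 15] on each cyclic class. It gives $C_0\ge1$ and $\kappa>0$ such that (4) holds, $\mathbb EV(\xi_0)\le C_0$, and

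$$\mathbb E_uV(\xi_k)\le e^{-\kappa k}V(u)+C_0, \tag{10}$$

$$\Big|\sum_{j=0}^{d-1}\mathbb P_u(\sigma^{-k-j}F)-d\,\mathbb P(F)\Big|\le C_0V(u)e^{-\kappa k} \tag{11}$$

for every event $F$ determined by $\xi_0,\xi_1,\ldots$.

**Proof of Lemma 1.** Separating clusters of hits by gaps is a standard device for hitting times [24]. To control all times at once, we also track the mean of $V$ on surviving paths.

Write $q=q_g(D)$. By stationarity, $q=S_g-S_{g+1}$, so $q$ is also the probability of a hit preceded by $g$ non-hits. For small $c_0$, the hypotheses imply $g\ge d$ and $e^{-\kappa g}\le1/4$.

Suppose that $G$ is determined by the coordinates up to time $t$, and $F$ by the hits at times at least $t+g$. Since $m\le g/2$, (11) gives

$$\mathbb P(G\cap F)\le d\,\mathbb P(G)\mathbb P(F)+\varepsilon^2\,\mathbb E[V(\xi_t);G]. \tag{12}$$

*Step 1: a lower bound for $q$.* Let $G$ be the event of a hit in $[1,2g]$, and $F$ that of a hit in $[3g,4g]$. Since $\mathbb P(G)\ge\varepsilon$, (12) gives

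$$\mathbb P(G\cap F)\le(2dg\varepsilon+C_0\varepsilon)\mathbb P(G)\le\mathbb P(G)/2 .$$

On $G\setminus F$, the last hit in $[1,3g)$ is followed by $g$ non-hits. Hence

$$\varepsilon\le1-S_{2g}=\mathbb P(G)\le6gq. \tag{13}$$

In particular, $\varepsilon^2\le6g\varepsilon q$.

*Step 2: surviving paths do not drift to infinity.* Let $N_n$ be the event of no hit in $[1,n]$, with $N_n=\Sigma$ for $n\le0$. Put $W_n=\mathbb E[V(\xi_n);N_n]$ and

$$\vartheta=6dgq+4C_0\varepsilon^2=O(gq).$$

Since $q\le\varepsilon$, we may assume $\vartheta\le1/4$. We show by induction that

$$S_n\ge(1-2\vartheta)S_{n-g},\qquad W_n\le4C_0S_n. \tag{14}$$

Both hold for $n\le0$. For the inductive step, apply (12) to $N_{n-2g}$ and the event of a hit in $(n-g,n]$. By (13),

$$S_{n-g}-S_n\le6dgq\,S_{n-2g}+\varepsilon^2W_{n-2g}\le\vartheta S_{n-2g}\le2\vartheta S_{n-g}.$$

Then (10) gives

$$W_n\le e^{-\kappa g}W_{n-g}+C_0S_{n-g}\le2C_0S_{n-g}\le4C_0S_n .$$

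*Step 3: the loss during one period.* Let $n\ge3g$ and $t=n-2g$. For $1\le j\le d$, let $F_j$ be the event of a hit at $n+j$ preceded by $g$ non-hits. By (11) and (14),

$$\sum_{j=1}^d\mathbb P(N_t\cap F_j)=\big(dq+O(\varepsilon^2)\big)S_t .$$

The event that the first hit occurs at $n+j$ is contained in $N_t\cap F_j$. On the difference of these two events, there is a hit at $n+j$ and the event

$$G_j=N_{t-g}\cap\{\text{a hit in }(t,\,n+j-g)\}$$

occurs. This window contains at most $2g$ times, so (12)–(14) give $\mathbb P(G_j)\le\vartheta S_{t-g}$. Apply (12) again at time $n+j-g$, and use (10) and (14). The difference has probability at most

$$(d\varepsilon\vartheta+5C_0\varepsilon^2)S_{t-g}=O(g\varepsilon q)S_{t-g}.$$

By (14), both $S_t$ and $S_{t-g}$ equal $(1+O(g\varepsilon))S_n$. Thus

$$S_n-S_{n+d}=dq\,(1+O(g\varepsilon))S_n$$

uniformly in $n\ge3g$. Taking logarithms of $S_{n+d}/S_n$ and summing proves the lemma. ∎

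**Proof of Lemma 2.** Let $\nu$ be ergodic with $\nu(D)=0$. Choose a vertex $u$ with $\nu[u]>0$ and a finite partition $\mathcal Q$ determined by $\xi_0$. For infinitely many $n$, the event $\xi_0=\xi_n=u$ has $\nu$-measure at least $\nu[u]^2/2$.

By the Shannon–McMillan–Breiman theorem, for these $n$ at least $e^{nh(\nu,\mathcal Q)-o(n)}$ closed paths at $u$ have positive $\nu$-measure. None contains a word of $D$, and each has $\mathbb P$-measure $\mathbb P[u]e^{-nh}$. Hence $h(\nu,\mathcal Q)\le h-\lambda(D)$. Taking the supremum over $\mathcal Q$ proves the first assertion.

For the second, note that by (3) there are only finitely many first-return loops at $a$ of length at most $m$. They form a finite graph. Let $Z_k$ count its paths of length $k$ that contain no word of $D$.

A path with no hit in $[1,n]$ visits $a$ in each of the corresponding windows of length $m$. Between its first and last visits it stays in the finite graph. Therefore

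$$S_n\le m\sum_{|k-n|\le m}Z_ke^{-kh}.$$

The growth rate of $Z_k$ is thus at least $h-\lambda(D)$. It is the entropy of a shift of finite type contained in $\Sigma$ and avoiding $D$. An ergodic measure of maximal entropy of that shift is the required $\nu$. ∎

## Appendix B

**Proof of Lemma 3.** We follow the blowing-up idea of Marton and Shields [25]. By splitting the cover, it suffices to treat a Borel set $Y$ covered by $\lceil e^{nh'}\rceil$ sets, for large $n$.

Fix $h''\in(h',h)$. Katok's entropy formula [26] gives $\delta>0$ such that, for large $n$, at least $e^{nh''}$ balls of $\operatorname{dist}_n$-radius $4\delta$ are needed to cover a set of measure $1/(2d)$. Choose $M$ so that sequences agreeing on $[-M,M]$ have images within distance $\delta$.

Let $\widehat Y$ be the set of words $\xi_0\ldots\xi_{n-1}$ that occur on $\pi^{-1}Y$, and let $\Phi$ be the Hamming distance to $\widehat Y$. Condition on a cyclic class of $\xi_0$ for which $\mathbb P(\Phi=0\mid\text{class})\ge\mu(Y)$.

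By (11), the consecutive blocks of length $d$ then form a stationary, aperiodic, geometrically ergodic chain. Changing one block changes $\Phi$ by at most $d$. Dedecker and Gouëzel [27] proved a subgaussian inequality for separately bounded functions of such chains. Under the conditional law, it reads

$$\mathbb P(|\Phi-\mathbb E\Phi|>t)\le2e^{-c_2t^2/n}.$$

Fix $\eta>0$, and suppose that $\mu(Y)>2e^{-c_2\eta^2n/4}$. Then the conditional mean of $\Phi$ is at most $\eta n/2$. A second use of the inequality shows that $\{\Phi\le\eta n\}$ has unconditional probability at least $1/(2d)$ for large $n$.

The image of a sequence in this set stays within $\delta$ of an orbit from $Y$ at all times in $[0,n)$ outside a set $J$, where $|J|\le(2M+1)\eta n+2M$. Record three things:

- the member of the cover containing that point of $Y$;
- the set $J$;
- at each time in $J$, the position of the orbit in a fixed finite cover of diameter $\delta$.

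Points with the same record are within $\operatorname{dist}_n$-distance $3\delta$. The number of records is at most $e^{n(h'+\phi(\eta))+o(n)}$, where $\phi(\eta)\to0$ as $\eta\to0$. For small $\eta$, this contradicts the choice of $\delta$. Hence $\mu(Y)\le2e^{-c_2\eta^2n/4}$. ∎

**Proof of Lemma 4.** We apply Yomdin's theorem [28], in its form uniform over curves of bounded size, to $f$ and $f^{-1}$. For every $\eta>0$ it gives $b$ and $C$ such that all curves in the lemma satisfy

$$\operatorname{length}(f^k\gamma)\le Ce^{|k|(h+\eta)}\qquad(k\in\mathbb Z).$$

Take $\eta=h/2$, and take $\delta$ from Lemma 3 with $h'=3h/4$.

Cut $\gamma$ into arcs on each of which the *sum* of the lengths of the images under $f^k$, $|k|\le n$, is at most $\delta/2$. Because the past and future lengths add, $Ce^{3nh/2}$ arcs suffice. Put $t=\delta\Lambda^{-n}/4$. The $t$-neighbourhood of each arc has diameter at most $\delta$ under every $f^k$ with $|k|\le n$.

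So the image under $f^{-n}$ of the $t$-neighbourhood of $\gamma$ is covered by $Ce^{(2n+1)h'}$ sets of $\operatorname{dist}_{2n+1}$-diameter at most $\delta$. By Lemma 3 and invariance of $\mu$, that neighbourhood has measure at most $Ce^{-2cn}$. This is a positive power of $t$, and monotonicity gives the bound for all $t$. ∎

## References

1. H. Buljan and V. Paar, *Parry measure and the topological entropy of chaotic repellers embedded within chaotic attractors*, Physica D 172 (2002).
2. E. Bollt, Y.-C. Lai and C. Grebogi, Phys. Rev. Lett. 79, 3787 (1997).
3. L. Guibas and A. Odlyzko, J. Combin. Theory A 30, 183 (1981).
4. D. Lind, SIAM J. Discrete Math. 2, 350 (1989).
5. N. Ramsey, arXiv:1902.03352 and arXiv:2201.05656; H. Cheriyath, arXiv:2506.20750.
6. G. Keller and C. Liverani, J. Stat. Phys. 135, 519 (2009).
7. A. Ferguson and M. Pollicott, Ergodic Theory Dynam. Systems 32, 961 (2012).
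8. L. Bunimovich and A. Yurchenko, Israel J. Math. 182, 229 (2011); C. Dettmann, arXiv:1112.5390; G. Cristadoro, G. Knight and M. Degli Esposti, arXiv:1212.0673.
9. M. Pollicott and M. Urbański, Lecture Notes in Math. 2206 (2017); H. Bruin, M. Demers and M. Todd, Proc. London Math. Soc. 117, 149 (2018).
10. M. Demers and M. Todd, arXiv:1905.05457 and arXiv:2309.09624.
11. N. Haydn and F. Yang, Ergodic Theory Dynam. Systems 40, 2854 (2020).
12. G. O'Brien, Ann. Probab. 15, 281 (1987).
13. B. Gurevich and S. Savchenko, Russian Math. Surveys 53, 245 (1998).
14. F. Hofbauer, Israel J. Math. 34, 213 (1979), and 38, 107 (1981).
15. J. Buzzi, Invent. Math. 159, 369 (2005); M. Boyle, J. Buzzi and R. Gómez, J. Reine Angew. Math. 592, 23 (2006).
16. J. Buzzi, S. Crovisier and O. Sarig, Ann. of Math. 195, 421 (2022); numbering as in arXiv:1811.02240.
17. J. Buzzi, S. Crovisier and O. Sarig, *Strong positive recurrence and exponential mixing for diffeomorphisms*, arXiv:2501.07455.
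18. J. Mykkeltveit, J. Combin. Theory B 13, 40 (1972).
19. J. Milnor and W. Thurston, Lecture Notes in Math. 1342, 465 (1988).
20. S. Ito, S. Tanaka and H. Nakada, Tokyo J. Math. 2, 221 and 241 (1979); A. Boyarsky and P. Góra, *Laws of Chaos* (Birkhäuser, 1997).
21. N. Fine and H. Wilf, Proc. Amer. Math. Soc. 16, 109 (1965).
22. S. Newhouse, Ann. of Math. 129, 215 (1989).
23. S. Meyn and R. Tweedie, *Markov Chains and Stochastic Stability* (Springer, 1993).
24. A. Galves and B. Schmitt, Random Comput. Dynam. 5, 337 (1997); M. Abadi and B. Saussol, Stochastic Process. Appl. 121, 314 (2011).
25. K. Marton and P. Shields, Israel J. Math. 86, 331 (1994).
26. A. Katok, Publ. Math. IHÉS 51, 137 (1980).
27. J. Dedecker and S. Gouëzel, Electron. Commun. Probab. 20, no. 64 (2015).
28. Y. Yomdin, Israel J. Math. 57, 285 (1987); M. Gromov, Astérisque 145–146, 225 (1987).
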